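\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A disconnected moduli space of ASD metrics]{A Disconnected Moduli Space of Anti-Self-Dual Metrics on a Simply Connected 4-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of anti-self-dual conformal structures on $\CP\#10\CPb$, with its standard smooth structure, is disconnected. The conformal classes of scalar-flat K\"ahler metrics form a union of connected components, and we construct an anti-self-dual metric outside these components by resolving a conformally flat orbifold.
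\end{abstract}

\maketitle

\section{Introduction}

If $M$ is a closed oriented smooth 4-manifold, we write $\mathscr M(M)$ for the space of anti-self-dual (ASD) conformal structures on $M$, with the $C^\infty$-topology, divided by all orientation-preserving diffeomorphisms. Taubes \cite{Tau} proved that this space becomes non-empty after adding enough copies of $\CPb$ to $M$, and King--Kotschick \cite{KK} described its local structure. The first global question is whether $\mathscr M(M)$ is connected when $M$ is simply connected. For $S^4$ it is a single point by Kuiper's theorem, and to our knowledge no simply connected $M$ has been shown to have a disconnected moduli space.

The difficulty is the lack of deformation invariants. The obvious candidate is the \emph{type} of a conformal structure, namely the sign of its Yamabe constant. King and Kotschick asked whether the type is constant on each component, and J.~Kim \cite{KJ} showed that in general it is not. LeBrun--Maskit \cite{LM} found a change of type on the simply connected manifolds $k\CPb$ for all $k\ge5$.

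In this article we answer the connectedness question negatively.

\begin{Theorem}\label{thm:main}
The moduli space $\mathscr M(\CP\#10\CPb)$ is disconnected.
\end{Theorem}

Rollin--Singer \cite{RS} constructed scalar-flat K\"ahler (SFK) metrics on a 10-point blow-up of $\CP$. These are ASD and of zero type. For this particular manifold, the type does turn out to be a deformation invariant:

\begin{Proposition}[= Proposition \ref{prop:open}]
The conformal classes of SFK metrics form an open and closed subset of $\mathscr M(\CP\#10\CPb)$. All other ASD structures are of negative type.
\end{Proposition}

This is a Riemann--Roch computation on the twistor space, and it is close to known results. The comparison of K\"ahler and ASD deformations through the half-anticanonical divisor goes back to LeBrun--Singer \cite{LS}. I.~Kim \cite{KI} used it to deform SFK metrics to non-K\"ahler ASD metrics on blow-ups of $\CP$ at more points. Honda \cite{Ho} showed that the two deformation spaces agree for LeBrun's metric on $\mathscr O(-3)$. Our main task is to prove that the complement of the K\"ahler locus is not empty.

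\begin{Theorem}[= Theorem \ref{thm:neg}]
The manifold $\CP\#10\CPb$ admits an ASD structure of negative type.
\end{Theorem}

We obtain this structure by resolving a conformally flat orbifold. The idea of resolving quotients by Kleinian groups such as $\ZZ_2*\ZZ_3$ is due to LeBrun--Maskit \cite{LM}, and the passage from hyperbolic 3-space to $S^4$ is the one used in \cite{LB91,KJ}. Our orbifold comes from a Klein--Maskit combination of $\ZZ_2*\ZZ_3$ with the infinite dihedral group along a cyclic subgroup. Geometrically this joins two orbifolds along a loop. The loop becomes null-homotopic after resolution, which lets us identify the smooth manifold. On the other hand we choose the loop so that the holonomy preserves no circle, and this excludes a K\"ahler metric.

Finally we mention a consequence for complex structures.

\begin{Corollary}[= Corollary \ref{cor:tw}]
There are two twistor spaces over $\CP\#10\CPb$ which are not fibers of one smooth proper holomorphic family over a connected complex manifold.
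\end{Corollary}

We do not determine the number of components of the moduli space.

\section{Preliminary computations for Kleinian groups}

\subsection{Notation and convention}

Throughout, $M=\CP\#10\CPb$, so that $\chi(M)=13$, $\tau(M)=-9$ and $b_+(M)=1$. All 4-dimensional orbifolds are oriented and have isolated singularities. We write $\overline\HH{}^n=\{x\in\RR^n\mid x_n\ge0\}\cup\{\infty\}$ for hyperbolic space together with its sphere at infinity. We put
\[
G=\langle c,d\mid c^2=d^3=1\rangle,\qquad w=dcdcd^{-1}c,
\]
and define a homomorphism $\theta:G\to\RR/2\pi\ZZ$ by $\theta(c)=\pi$, $\theta(d)=2\pi/3$. Its image has order six and is generated by $\theta(w)=5\pi/3$. Its kernel $G_0$ is free of rank two.

The word $w$ is cyclically reduced, and its cyclic sequence of exponents of $d$ is $(1,1,-1)$. Hence $w$ is not a proper power, and it is not conjugate to a power of $cd$. The centralizer of $w^6$ in $G$ is therefore $\langle w\rangle$, so $w^6$ is not a proper power in $G_0$.

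We use two standard results on Kleinian groups.
\begin{itemize}
\item (Thurston; see \cite{Ka}.) Let $Y$ be a compact orientable irreducible 3-manifold with non-empty boundary, such that $\pi_1Y$ contains no $\ZZ^2$. Then $Y$ is homeomorphic to $(\HH^3\cup\Omega)/\Pi$ for a convex cocompact group $\Pi$ with domain of discontinuity $\Omega$. By a quasiconformal deformation, the conformal structure on $\partial Y$ can be prescribed.
\item (Marden \cite{Ma}.) For such $\Pi$, a conformal or anticonformal homeomorphism of $\Omega$ which normalizes $\Pi$ is the restriction of a M\"obius transformation.
\end{itemize}

\subsection{A Kleinian group with an invariant half-plane}

\begin{Proposition}\label{prop:G}
The group $G$ can be realized as a convex cocompact subgroup of ${\rm PSL}(2,\CC)$ so that $w(z)=\lambda z$ with $\lambda>1$, and so that the closed disk $B=\{\operatorname{Re}z\ge0\}\cup\{\infty\}$ satisfies the following:
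\begin{enumerate}
\item[(i)] the disks $gB$, $g\in G/\langle w\rangle$, are pairwise disjoint;
\item[(ii)] the limit set $L$ of $G$ meets $B$ only at $0$ and $\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $O$ be the boundary connected sum of the 3-orbifolds $B^3/\ZZ_2$ and $B^3/\ZZ_3$, where the groups act by rotations. Its orbifold fundamental group is $G$, and $\partial O$ is a sphere with four cone points. Choose a standard system of loops $(g_1,g_2,g_3,g_4)$ around these points whose images in $G$ are $(c,c,d,d^{-1})$. A half twist gives a new standard system, in which $(g_2,g_3)$ is replaced by $(g_2g_3g_2^{-1},g_2)$. Three half twists give
\[
(c,d)\mapsto(cdc,\,c)\mapsto(cdcd^{-1}c,\,cdc)\mapsto(cdcdcd^{-1}c,\,cdcd^{-1}c).
\]
In the last system $g_1g_2$ maps to $w$. Hence $w$ is represented by a simple closed curve on $\partial O$ which avoids the cone points.

The covering of $O$ corresponding to $G_0$ is a handlebody $H$. An annular neighborhood of our curve has as preimage a single incompressible annulus $A\subset\partial H$, whose core represents $w^6$. Let $Y$ be the double of $H$ along $A$. It is irreducible, and
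$\Pi:=\pi_1Y=G_0*_{\langle w^6\rangle}G_0$
contains no $\ZZ^2$, because $\langle w^6\rangle$ is malnormal in $G_0$. The group $\ZZ_6\times\ZZ_2$ acts on $Y$ by the deck transformations and the reflection in $A$. The lifts of these maps to the universal covering form the group
\[
\Lambda=\langle G,r\mid r^2=1,\ rw=wr\rangle=G*_{\langle w\rangle}\big(\langle w\rangle\times\langle r\rangle\big).
\]
We apply Thurston's theorem with a $(\ZZ_6\times\ZZ_2)$-invariant conformal structure on $\partial Y$. By Marden's theorem $\Lambda$ then acts faithfully by isometries of $\HH^3$. It is convex cocompact, since it contains $\Pi$ with finite index. The subgroup $G$ preserves orientation. The element $r$ is an anticonformal involution with fixed points in $\Omega$, so it is the reflection in a plane $P$.

We have $\Lambda=R\rtimes G$, where $R$ is the free product of the groups $\langle grg^{-1}\rangle\simeq\ZZ_2$ over $g\in G/\langle w\rangle$. In particular the stabilizer of $P$, which is the centralizer of $r$, equals $\langle w\rangle\times\langle r\rangle$. Two distinct reflections in $R$ have a product of infinite order, and $\Lambda$ is discrete and has no parabolic elements. So distinct mirrors of $R$ have disjoint closures in $\overline\HH{}^3$.

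The group $R$ acts simply transitively on the chambers cut out by its mirrors. Let $C$ be a chamber which has $P$ as a wall. Its stabilizer $G'\subset\Lambda$ maps isomorphically onto $\Lambda/R=G$. Every element of finite order in $\Lambda\setminus R$ is conjugate into $G$. Since $G'$ is generated by such elements, it preserves orientation. Exactly one of $w$ and $wr$ preserves the two sides of $P$, and this one belongs to $G'$. As it preserves orientation, it is $w$. Thus the isomorphism $G'\to G$ sends $w$ to $w$, and the stabilizer of $P$ in $G'$ is $\langle w\rangle$. Moreover $G'$ is a retract of $\Lambda$, so it is undistorted and hence convex cocompact.

We take $G'$ as the required realization of $G$. Let $B$ be the disk at infinity of the closed half-space bounded by $P$ which does not contain $C$. Different walls of $C$ cut off disjoint closed half-spaces, which gives (i). Since $w$ is loxodromic and preserves $B$, we can normalize $w$ and $B$ as in the statement.

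The limit set lies in the closure of $C$, so it misses the interior of $B$. Suppose that $\xi\in\partial B$ is a limit point. By convex cocompactness there are $p_j\in P$ tending to $\xi$ and $h_j\in G'$ such that the points $h_j^{-1}p_j$ stay in a compact set. Only finitely many mirrors meet this set, so the $h_j$ lie in finitely many cosets $\langle w\rangle h$. Hence $\xi$ is a fixed point of $w$, which proves (ii).
\end{proof}

From now on $G\subset{\rm PSL}(2,\CC)$ is as in Proposition \ref{prop:G}.

\begin{Lemma}\label{lem:G}
\begin{enumerate}
\item[(i)] The limit set $L$ is not contained in a circle.
\item[(ii)] For every $\nu\in\CC$ there is a smooth path of homomorphisms $G\to{\rm PSL}(2,\CC)$, starting at the inclusion, along which the multiplier of $w$ has initial derivative $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose that $L$ lies in a circle. This circle is $G$-invariant and passes through $0$ and $\infty$, so $w$ preserves each of its sides. The same holds for $d$, which has odd order. Since $c$ occurs three times in $w$, it also holds for $c$. Thus $G$ is Fuchsian.

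One of the two open rays which form the circle lies in $B$, and so it misses $L$. Hence $w$ is peripheral. The convex core of $\HH^2/G$ is a disk with cone points of orders 2 and 3. Its boundary represents $c'd'$ for a pair of generators $c',d'$ of orders 2 and 3. Every such pair is conjugate to $(c,d^{\pm1})$, and $cd^{-1}$ is conjugate to $(cd)^{-1}$. Therefore $w$ is conjugate to a power of $cd$, which is false.

(ii) Lift $c,d$ to ${\rm SL}(2,\CC)$ with $\tr c=0$ and $\tr d=1$. Put $S=dc$, $T=d^{-1}c$ and $t=\tr S$. Then $S+T=c$ and $c^2=-1$, so that
\[
\tr T=-t,\qquad \tr(ST)=-1-\tr(S^2)=1-t^2.
\]
It follows that
\[
\tr w=\tr(S^2T)=t\tr(ST)-\tr T=2t-t^3.
\]
The derivative of this polynomial vanishes only for $t^2=2/3$, where $|\tr w|<2$. As $w$ is loxodromic, the derivative is non-zero for our group.

Now fix $d$ and replace $c$ by $e^{sX}ce^{-sX}$, where $X\in\mathfrak{sl}(2,\CC)$. The initial derivative of $t$ is $\tr\big(X(cd-dc)\big)$, and this takes every complex value because $cd\ne dc$. Finally the multiplier $\mu$ of $w$ satisfies $(\tr w)^2=\mu+2+\mu^{-1}$, so near $\mu=\lambda$ it is a locally biholomorphic function of $\tr w$.
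\end{proof}

\subsection{Construction of a conformally flat orbifold}

We let ${\rm PSL}(2,\CC)$ act on $\overline\HH{}^5$ by the Poincar\'e extension of its action on the plane of $z=x_1+ix_2$. This action commutes with the rotations $R_t$ of the $(x_3,x_4)$-plane. We define
\[
\rho(g)=g\circ R_{\theta(g)}\quad(g\in G),\qquad u=\rho(w)=\lambda R_{5\pi/3}.
\]
The group $\rho(G)$ is convex cocompact with limit set $L$. We also consider the orientation-preserving involution
\[
a(x)=\frac{(-x_1,-x_2,x_3,-x_4,x_5)}{|x|^2}.
\]
It satisfies $aua=u^{-1}$, so $D=\langle a,u\rangle$ is isomorphic to $\ZZ_2*\ZZ_2$. We obtain two compact 5-orbifolds with boundary,
\[
W_1=(\overline\HH{}^5\setminus L)/\rho(G),\qquad W_2=(\overline\HH{}^5\setminus\{0,\infty\})/D,
\]
and we write $N_i=\partial W_i$.

In the following, inequalities define subsets of $\overline\HH{}^5\setminus\{0,\infty\}$. The half-space $\{x_1\ge0\}$ is invariant under all $R_t$, and its closure meets the $z$-sphere in $B$. By Proposition \ref{prop:G}, the compact set $\{x_1\ge0\}/\langle u\rangle$ embeds in $W_1$. Hence so does $\{x_1\ge-\varepsilon|x|\}/\langle u\rangle$ for some small $\varepsilon>0$. The set $\{x_1<0\}/\langle u\rangle$ embeds in $W_2$, because $a$ changes the sign of $x_1$. Therefore we can glue
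\[
W_1'=W_1\setminus\big(\{x_1\ge0\}/\langle u\rangle\big)\qquad\text{and}\qquad W_2'=\{|x_1|<\varepsilon|x|\}/D
\]
along their common open subset
\[
W_{12}'=\{-\varepsilon|x|<x_1<0\}/\langle u\rangle.
\]
The result is a compact oriented 5-orbifold $W$, whose transition maps are M\"obius transformations. (It is obtained from $W_1$ by removing the open half-space and folding the new face by $a$.) Its boundary $N=\partial W$ is a closed conformally flat 4-orbifold.

Let us describe $N$ directly. In $S^4$ the two sides of the hypersurface $\{x_1=-\varepsilon|x|/2\}$ both have quotient $S^1\times B^3$ under $\langle u\rangle$. One of them is a tubular neighborhood of a loop in the regular part of $N_1$, and the other is such a neighborhood in $N_2$. We have
\begin{equation}\label{loopsum}
N=\big(N_1\setminus S^1\times B^3\big)\cup_{S^1\times S^2}\big(N_2\setminus S^1\times B^3\big).
\end{equation}

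\subsection{Computations for the orbifold}

For $m=2,3$, let $S^4/\ZZ_m$ be the suspension of the lens space $L(m,1)$. Its two singular points are modeled, as oriented cones, on the cyclic quotient singularities $\frac1m(1,1)$ and $\frac1m(1,m-1)$. For an orbifold $X$ with only these singularities, $\widehat X$ denotes the smooth manifold obtained by replacing each cone by its minimal resolution.

The diffeomorphism type of $\widehat X$ does not depend on the oriented identifications of the cones. Indeed the normalizer of each local group in ${\rm SO}(4)$ is generated by its identity component and complex conjugation, and the latter lifts to the resolution.

\begin{Proposition}\label{prop:top}
The orbifold $N$ has six singular points of type $\frac12(1,1)$, one of type $\frac13(1,1)$ and one of type $\frac13(1,2)$. The manifold $\widehat N$ is diffeomorphic to $M$, preserving orientation, and $b_+(N)=1$.
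\end{Proposition}

\begin{proof}
We first show that
\begin{equation}\label{sums}
N_1\simeq S^4/\ZZ_2\,\#\,S^4/\ZZ_3,\qquad N_2\simeq S^4/\ZZ_2\,\#\,S^4/\ZZ_2 .
\end{equation}
The 3-orbifold $X=(\overline\HH{}^3\setminus L)/G$ is the quotient of the handlebody $(\overline\HH{}^3\setminus L)/G_0$ by a finite group. By \cite{MMZ} such a quotient is built from finite quotients of balls and 1-handles, according to a graph of finite groups for its fundamental group. Since this group is $\ZZ_2*\ZZ_3$, the orbifold $X$ is the boundary connected sum of $B^3/\ZZ_2$ and $B^3/\ZZ_3$.

Dividing $S^4$ by the rotations $R_t$ gives $\overline\HH{}^3$. Hence $N_1\to X$ is a Seifert fibration whose fibers shrink to points over $\partial X$. The preimage of the disk which splits $X$ is a 3-sphere. On the two sides, the generator of $\ZZ_m$ rotates both the ball and the fiber with order $m$, by the definition of $\theta$. So each side is a punctured $S^4/\ZZ_m$, and this proves the first formula in \eqref{sums}.

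Each of the involutions $a$ and $au$ has exactly two fixed points in $S^4$. They lie on the spheres $|x|=1$ and $|x|=\lambda^{-1/2}$ respectively. Cutting $N_2$ along the sphere $|x|=\lambda^{-1/4}$ gives the second formula. The list of singular points now follows from \eqref{loopsum}.

The resolution of $S^4/\ZZ_m$ is simply connected and carries an effective $T^2$-action. Its rational second homology is spanned by the $m$ exceptional spheres, so it is negative definite. By Orlik--Raymond \cite{OR}, a simply connected $T^2$-manifold is a connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$. Hence the resolution is $m\CPb$, and
\[
\widehat N_1\simeq5\CPb,\qquad \widehat N_2\simeq4\CPb.
\]

In these simply connected manifolds, the two loops in \eqref{loopsum} are isotopic to small unknotted circles. Their exteriors are therefore $\widehat N_i\,\#\,(S^2\times D^2)$. By Gluck's description of the diffeomorphisms of $S^1\times S^2$ \cite{Gl}, any union of two copies of $S^2\times D^2$ along their boundaries is an $S^2$-bundle $E$ over $S^2$. For both bundles we have $E\#\CPb\simeq\CP\#2\CPb$. Thus
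\[
\widehat N\simeq9\CPb\#E\simeq\CP\#10\CPb .
\]
Finally, resolution only adds a negative definite summand to the rational intersection form, so $b_+(N)=b_+(M)=1$.
\end{proof}

Let $\g=\mathfrak{so}(5,1)$. We use the same letter for the local system on $W$ given by the adjoint action of the holonomy. Its restriction to $N$ is the sheaf of conformal Killing fields. The next computation is a Mayer--Vietoris argument in the manner of Eastwood--Singer \cite{ES}.

\begin{Proposition}\label{prop:H2}
We have $H^2(N,\g)=0$.
\end{Proposition}

\begin{proof}
The Killing form identifies $\g$ with its dual, so Lefschetz duality gives an exact sequence
\[
H^2(W,\g)\longrightarrow H^2(N,\g)\longrightarrow H^3(W,N;\g)\simeq H^2(W,\g)^*.
\]
Hence it suffices to prove $H^2(W,\g)=0$.

The sets $W_1'$, $W_2'$ and $W_{12}'$ are quotients of contractible subsets of $\overline\HH{}^5$ by $G$, $D$ and $\langle u\rangle$ respectively. (For $W_1'$ this subset is convex in the Klein model.) So their cohomology with real local coefficients is group cohomology. As $G$ and $D$ are free products of finite groups, $H^2(G,\g)=H^2(D,\g)=0$. The Mayer--Vietoris sequence therefore identifies $H^2(W,\g)$ with the cokernel of the restriction map
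\begin{equation}\label{res}
H^1(G,\g)\oplus H^1(D,\g)\longrightarrow H^1(\langle u\rangle,\g)=\g/(\Ad u-1)\g .
\end{equation}

Since $\Ad u$ is semisimple, the target is identified with $\ker(\Ad u-1)$. Write $\g=\RR^4\oplus(\RR e\oplus\mathfrak{so}(4))\oplus\RR^4$, where $e$ generates the dilations. On the two copies of $\RR^4$, the eigenvalues of $\Ad u$ have absolute values $\lambda^{\pm1}\neq1$. In $\mathfrak{so}(4)$, the fixed space of $R_{5\pi/3}$ is spanned by the generators $e_{12}$ and $e_{34}$ of the rotations of the $(x_1,x_2)$-plane and the $(x_3,x_4)$-plane. Thus $e,e_{12},e_{34}$ is a basis of the target.

The derivative of a path of representations is a 1-cocycle. For $D$ we can fix $a$ and replace $u$ by $\lambda'R_{t}$, with arbitrary $\lambda'>1$ and $t$. This shows that $e$ and $e_{34}$ are in the image of \eqref{res}. For $G$ we use the paths of Lemma \ref{lem:G}(ii), twisted by the fixed homomorphism $\theta$. Up to conjugation, they move $u$ through the elements $(z\mapsto\mu z)\circ R_{5\pi/3}$, with an arbitrary complex derivative of $\mu$. So $e_{12}$ is also in the image, and \eqref{res} is surjective.
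\end{proof}

\section{Computations for twistor spaces and ASD metrics}

\subsection{Some generalities on ASD metrics}

The type of a conformal structure on a closed 4-manifold or orbifold is the sign of the least eigenvalue of $6\nabla^*\nabla+s$, where $s$ is the scalar curvature. Rescaling by the first eigenfunction gives a metric whose scalar curvature has this sign everywhere. The type is negative if and only if
\begin{equation}\label{test}
\int\big(6|df|^2+sf^2\big)\,d\mu<0
\end{equation}
for some function $f$. In particular, being of negative type is an open condition.

If the metric is ASD, every self-dual 2-form $\varphi$ satisfies
\begin{equation}\label{weitz}
\|d\varphi\|^2+\|d^*\varphi\|^2=\|\nabla\varphi\|^2+\int\frac s3|\varphi|^2d\mu .
\end{equation}
This has the following well-known consequence \cite{LB86}.

\begin{Lemma}\label{lem:K}
On a closed connected 4-orbifold with $b_+\ge1$, an ASD structure of non-negative type contains an SFK metric.
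\end{Lemma}

\begin{proof}
Choose a representative with $s\ge0$, and apply \eqref{weitz} to a non-zero harmonic self-dual form. The form is parallel and $s=0$. After normalization it is a K\"ahler form.
\end{proof}

Let $Z$ be the twistor space of an ASD metric $g$ on a closed 4-manifold. Let $F=K_Z^{-1/2}$, and put $h^i=\dim H^i(Z,F)$. We need the following facts, due to Hitchin \cite{H80,H81}.
\begin{itemize}
\item The Chern numbers of $Z$ are $c_1^3=16(2\chi+3\tau)$ and $c_1c_2=12(\chi+\tau)$.
\item $H^0(Z,F)$ is the complexified space of self-dual conformal Killing 2-forms.
\item The Serre dual $H^1(Z,F^{-3})$ of $H^2(Z,F)$ is the complexified kernel of the divergence operator $\delta$ on $S^2_0\Lambda^+$. This operator has injective symbol, and every $\psi$ in its kernel satisfies $\nabla^*\nabla\psi+\frac s2\psi=0$.
\end{itemize}
The Riemann--Roch formula gives
\begin{equation}\label{RR}
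h^0-h^1+h^2-h^3=\frac{c_1^3}8+\frac{c_1c_2}{12}=5\chi+7\tau .
\end{equation}

We also recall that $h^0=0$ for structures of negative type (cf.\ \cite{Ga}). To see this, take a representative with $s<0$. A conformal Killing 2-form satisfies $3|\nabla\varphi|^2=|d\varphi|^2+|d^*\varphi|^2$. If it is self-dual, then \eqref{weitz} becomes $6\|\nabla\varphi\|^2=\int s|\varphi|^2d\mu$, and so $\varphi=0$.

\subsection{Deformations of the K\"ahler metrics}

\begin{Proposition}\label{prop:open}
The conformal classes of SFK metrics form an open and closed subset of $\mathscr M(M)$. Its complement consists of the ASD structures of negative type.
\end{Proposition}

\begin{proof}
The second assertion follows from Lemma \ref{lem:K}, and it implies that the subset is closed. To prove openness, let $g_0$ be an SFK metric on $M$.

Since $s=0$, every element of $\ker\delta$ is parallel. The holonomy of $g_0$ on $\Lambda^+$ fixes the K\"ahler form, and it acts on the orthogonal plane as the holonomy of the canonical bundle. This bundle is not flat, because $c_1^2=2\chi+3\tau=-1$. Hence the holonomy on $\Lambda^+$ is ${\rm SO}(2)$, whose fixed space in $S^2_0\RR^3$ is a line. So $h^2=1$ for $g_0$.

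The dimension of the kernel of the elliptic operator $\delta^*\delta$ is upper semi-continuous in the metric. Thus $h^2\le1$ for every ASD metric $g$ near $g_0$. On the other hand $5\chi+7\tau=65-63=2$, so \eqref{RR} gives
\[
h^0\ \ge\ 2-h^2\ \ge\ 1 .
\]
Therefore $g$ is not of negative type, and by Lemma \ref{lem:K} it is conformal to an SFK metric.
\end{proof}

\subsection{Metrics of negative type}

Let $\mathcal D_\pm$ be the linearizations of the two halves $W_\pm$ of the Weyl tensor. A closed ASD orbifold is called \emph{unobstructed} if $\ker\mathcal D_+^*=0$.

\begin{Proposition}\label{prop:N}
The conformally flat orbifold $N$ is unobstructed and of negative type.
\end{Proposition}

\begin{proof}
On a conformally flat 4-manifold, the sheaf $\g$ has a fine resolution by natural differential operators
\[
0\to\g\to T\to S^2_0T^*\xrightarrow{(\mathcal D_+,\mathcal D_-)}S^2_0\Lambda^+\oplus S^2_0\Lambda^-\xrightarrow{\mathcal D_+^*-\mathcal D_-^*}S^2_0T^*\to T^*\to0;
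\]
see \cite{GG,GP}. It remains a resolution on an orbifold, by averaging over the local groups. If $\mathcal D_+^*\psi=0$, then $(\psi,0)$ is a cocycle. By Proposition \ref{prop:H2} we can write $\psi=\mathcal D_+h$, and then $\|\psi\|^2=\langle h,\mathcal D_+^*\psi\rangle=0$. Thus $N$ is unobstructed.

Suppose that $N$ is of non-negative type. Since $b_+(N)=1$, Lemma \ref{lem:K} gives a K\"ahler metric in its conformal class. A conformally flat K\"ahler surface is either flat, or locally a product of two surfaces of opposite constant curvatures \cite{Tan}. So, after scaling, our metric is locally modeled on $\RR^4$ or on $\HH^2\times S^2$. These models are conformal to the complements in $S^4$ of a point and of a round circle. By Liouville's theorem, the holonomy group of the flat conformal structure of $N$ then fixes a point or preserves a circle.

This holonomy group contains $\rho(G)$. Indeed $N$ contains the complement of a tubular neighborhood of a loop in $N_1$, and the preimage of this complement in $S^4\setminus L$ is connected. But $\rho(G)$ is non-elementary, so it has no fixed point. An invariant circle would contain $L$, contrary to Lemma \ref{lem:G}(i). Hence $N$ is of negative type.
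\end{proof}

We now use the following two results.
\begin{itemize}
\item (LeBrun--Maskit \cite[Theorem 4.2]{LM}.) The conformal orbifold compactification of an asymptotically locally Euclidean (ALE) SFK surface is unobstructed.
\item (Kovalev--Singer \cite{KS}, with one step corrected by Ache--Viaclovsky \cite[Section 8]{AV}.) Let $X$ be a closed unobstructed ASD orbifold. For each singular point, take an ALE ASD manifold whose cone at infinity is the oriented tangent cone at that point, and whose compactification is unobstructed. Then the manifold obtained by gluing these into $X$ admits ASD metrics for all sufficiently long necks. As the necks become longer, suitable representatives converge to the metric of $X$ on compact subsets of its regular part.
\end{itemize}
For our purpose it is enough that this convergence holds in $L^p_2$ for some $p>2$.

\begin{Theorem}\label{thm:neg}
The manifold $M=\CP\#10\CPb$ admits an ASD structure of negative type.
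\end{Theorem}

\begin{proof}
The minimal resolutions of $\frac12(1,1)$, $\frac13(1,1)$ and $\frac13(1,2)$ carry ALE SFK metrics. These are the Eguchi--Hanson metric, LeBrun's metric on $\mathscr O(-3)$ \cite{LB88}, and a Gibbons--Hawking metric with three collinear centers. By Proposition \ref{prop:N} and the two results above, we can glue them into $N$. We obtain ASD metrics $g_j$ on $\widehat N$ which converge to a metric of $N$ on compact subsets of the regular part. By Proposition \ref{prop:top}, $\widehat N\simeq M$.

Since $N$ is of negative type, there is a smooth function $f$ on $N$ which satisfies \eqref{test}. Points have zero capacity in dimension four, so we may take $f$ with compact support in the regular part. For large $j$ the same function satisfies \eqref{test} with respect to $g_j$. Hence $g_j$ is of negative type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
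By Proposition \ref{prop:open}, $\mathscr M(M)$ is the disjoint union of two open sets, namely the SFK classes and the classes of negative type. The first is non-empty by Rollin--Singer \cite{RS}, and the second is non-empty by Theorem \ref{thm:neg}.
\end{proof}

All twistor spaces over $M$ are diffeomorphic and have the same Chern numbers. Nevertheless we have the following.

\begin{Corollary}\label{cor:tw}
Let $Z_0$ be the twistor space of an SFK metric on $M$, and $Z_1$ that of an ASD structure of negative type. Then no smooth proper holomorphic family over a connected complex manifold has both $Z_0$ and $Z_1$ as fibers.
\end{Corollary}

\begin{proof}
Suppose that there is such a family. Every fiber $Z_t$ is simply connected and has even first Chern class. So $K_{Z_t}^{-1}$ has a unique square root $F_t$, and locally on the base these form a holomorphic family of line bundles. By Grauert's semi-continuity theorem, the set of $t$ with $H^0(Z_t,F_t)\ne0$ is a closed analytic subset of the base.

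For fibers near $Z_0$ we have $\chi(F_t)=2$ and $h^2(F_t)\le1$, so $h^0(F_t)\ge1$. Thus the analytic subset has an interior point, and hence it is the whole base. This contradicts $H^0(Z_1,F)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} Ache A., Viaclovsky J., Asymptotics of the self-dual deformation complex, \emph{J. Geom. Anal.} \textbf{25} (2015), arXiv:1201.1028.

\bibitem{ES} Eastwood M., Singer M., The Fr\"olicher spectral sequence on a twistor space, \emph{J. Differential Geom.} \textbf{38} (1993).

\bibitem{GG} Gasqui J., Goldschmidt H., \emph{D\'eformations infinit\'esimales des structures conformes plates}, Birkh\"auser, 1984.

\bibitem{Ga} Gauduchon P., Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{18} (1991).

\bibitem{Gl} Gluck H., The embedding of two-spheres in the four-sphere, \emph{Trans. Amer. Math. Soc.} \textbf{104} (1962).

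\bibitem{GP} Gover A.R., Peterson L., The ambient obstruction tensor and the conformal deformation complex, \emph{Pacific J. Math.} \textbf{226} (2006), math/0408229.

\bibitem{H80} Hitchin N., Linear field equations on self-dual spaces, \emph{Proc. Roy. Soc. London Ser. A} \textbf{370} (1980).

\bibitem{H81} Hitchin N., K\"ahlerian twistor spaces, \emph{Proc. London Math. Soc.} \textbf{43} (1981).

\bibitem{Ho} Honda N., Scalar flat K\"ahler metrics on affine bundles over $\mathbb{CP}^1$, \emph{SIGMA} \textbf{10} (2014), 046.

\bibitem{Ka} Kapovich M., \emph{Hyperbolic manifolds and discrete groups}, Birkh\"auser, 2001.

\bibitem{KI} Kim I., Almost-K\"ahler anti-self-dual metrics, arXiv:1511.07656.

\bibitem{KJ} Kim J., On the scalar curvature of self-dual manifolds, \emph{Math. Ann.} \textbf{297} (1993).

\bibitem{KK} King A., Kotschick D., The deformation theory of anti-self-dual conformal structures, \emph{Math. Ann.} \textbf{294} (1992).

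\bibitem{KS} Kovalev A., Singer M., Gluing theorems for complete anti-self-dual spaces, \emph{Geom. Funct. Anal.} \textbf{11} (2001), math/0009158.

\bibitem{LB86} LeBrun C., On the topology of self-dual 4-manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{98} (1986).

\bibitem{LB88} LeBrun C., Counter-examples to the generalized positive action conjecture, \emph{Comm. Math. Phys.} \textbf{118} (1988).

\bibitem{LB91} LeBrun C., Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$, \emph{J. Differential Geom.} \textbf{34} (1991).

\bibitem{LM} LeBrun C., Maskit B., On optimal 4-dimensional metrics, \emph{J. Geom. Anal.} \textbf{18} (2008), arXiv:0711.1668.

\bibitem{LS} LeBrun C., Singer M., Existence and deformation theory for scalar-flat K\"ahler metrics on compact complex surfaces, \emph{Invent. Math.} \textbf{112} (1993).

\bibitem{Ma} Marden A., The geometry of finitely generated Kleinian groups, \emph{Ann. of Math.} \textbf{99} (1974).

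\bibitem{MMZ} McCullough D., Miller A., Zimmermann B., Group actions on handlebodies, \emph{Proc. London Math. Soc.} \textbf{59} (1989).

\bibitem{OR} Orlik P., Raymond F., Actions of the torus on 4-manifolds.~I, \emph{Trans. Amer. Math. Soc.} \textbf{152} (1970).

\bibitem{RS} Rollin Y., Singer M., Non-minimal scalar-flat K\"ahler surfaces and parabolic stability, \emph{Invent. Math.} \textbf{162} (2005), math/0404423.

\bibitem{Tan} Tanno S., 4-dimensional conformally flat K\"ahler manifolds, \emph{T\^ohoku Math. J.} \textbf{24} (1972).

\bibitem{Tau} Taubes C., The existence of anti-self-dual conformal structures, \emph{J. Differential Geom.} \textbf{36} (1992).

\end{thebibliography}

\end{document}
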